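\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dagw}{\mathrm{dagw}}
\newcommand{\pit}{\mathrm{pit}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Alt}{\mathrm{A}[f\,\mathrm{poly},f\log]}

\title{Positive Instances of Directed Graph Searching:\\ The Parameterized Complexity of DAG-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
DAG-width carries the search game for treewidth over to directed graphs. It has been known since 2006 that DAG-width at most $k$ can be tested in time $n^{O(k)}$, but not whether the problem is fixed-parameter tractable. We prove that it is not, unless $\mathrm{FPT}=\mathrm{AW}[*]$. More precisely, the problem is complete for alternating machines that use time $f(k)n^{O(1)}$ and space $f(k)\log n$. It is therefore $\mathrm{W}[t]$-hard for every $t$. Hardness persists under any computable additive error $o(k)$, and the problem is P-complete for each fixed $k\ge9$. We also show, unconditionally, that optimal DAG decompositions can require $(n/k)^{\lfloor k/3\rfloor-1}$ bags. The proofs adapt the positive-instance driven description of graph searching by Bannach and Berndt to digraphs, and construct digraphs whose positive instances trace an alternating computation.
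\end{abstract}

\section{Introduction}

A width parameter is most useful if its decompositions can be found efficiently whenever the width is small. Treewidth has this property. Testing for treewidth at most $k$ is fixed-parameter tractable~\cite{Bod,KL}, and for fixed $k$ it needs only logarithmic space~\cite{EJT}. One of the main counterparts of treewidth for digraphs is \emph{DAG-width}, introduced in 2006 by Berwanger, Dawar, Hunter, and Kreutzer and, independently, by Obdr\v{z}\'alek; see their joint paper~\cite{BDHKO}. It counts the searchers needed to catch, in a monotone way, a visible fugitive who runs along directed paths. Parity games can be solved in polynomial time if it is bounded.

The configuration graph of this game yields an algorithm with running time $n^{O(k)}$, and decompositions of size $n^{O(k)}$~\cite{BDHKO}. A polylogarithmic approximation is possible in polynomial time~\cite{KKK}. The strongest negative results are due to Amiri, Kreutzer, and Rabinovich~\cite{AKR}: the problem is PSPACE-complete if $k$ is part of the input, and optimal decompositions can have superpolynomial size. In their constructions, however, the width grows with the number of Boolean choices that the searchers record. Both results are thus compatible with an algorithm that finds an optimal decomposition in time $f(k)n^{O(1)}$. To our knowledge, the existence of such an algorithm has remained open, even for the decision problem.

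We approach the question through \emph{positive-instance driven} dynamic programming, which Tamaki developed for treewidth~\cite{Tam}. Bannach and Berndt~\cite{BB} expressed it in terms of graph searching. They represent a position by its contaminated area alone, and they generate the winning positions backwards by two operations: adding a vertex to a winning area, and gluing two winning areas. We show that the same two operations describe DAG-width, and then use them to simulate a machine.

Two further ideas come from earlier work. Using monotonicity to make the searchers remember the choices in a quantified problem is the idea behind~\cite{AKR}. Encoding a value by the position of a cut vertex on a path is standard in reductions for directed cut problems, see for instance~\cite{PW}. What we add is a gadget in which three searchers store one of arbitrarily many values. Either player can choose the value, the fugitive can test it, and the three searchers can later be reused. Our contributions are as follows.

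\begin{description}
\item[Contribution I: Positive instances for DAG-width.]~\newline
We transfer the framework of~\cite{BB} to digraphs, where the areas to be glued may overlap.

\item[Contribution II: The parameterized complexity of DAG-width.]~\newline
We prove that the problem is complete for alternating time $f(k)n^{O(1)}$ with space $f(k)\log n$. In particular, it is hard for XNLP, for $\mathrm{AW}[*]$, and for every $\mathrm{W}[t]$. We also obtain hardness of additive approximation, and P-completeness for every fixed $k\ge9$.

\item[Contribution III: The size of optimal decompositions.]~\newline
We show that the exponent in the upper bound $n^{O(k)}$ on the number of bags is optimal up to a constant factor.
\end{description}

\section{Graph Searching on Digraphs}

Let $D=(V,E)$ be a digraph with $n$ vertices and no loops. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that receive an arc from $C$. We call them the \emph{guards} of $C$. We write $C+v$ and $C-v$ for adding and deleting a vertex.

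A \emph{DAG decomposition}~\cite{BDHKO} consists of an acyclic digraph $T$ and a \emph{bag} $X_d\subseteq V$ for each node $d$ of $T$. Write $d\preceq d'$ if $d'$ is reachable from $d$, and let $X_{\succeq d}$ be the union of the bags $X_{d'}$ with $d\preceq d'$. The requirements are:
\begin{enumerate}
\item[(D1)] every vertex lies in a bag;
\item[(D2)] $X_d\cap X_{d''}\subseteq X_{d'}$ whenever $d\preceq d'\preceq d''$;
\item[(D3)] $N(X_{\succeq d'}\setminus X_d)\subseteq X_d\cap X_{d'}$ for every arc $(d,d')$, and $N(X_{\succeq d})=\emptyset$ for every source $d$.
\end{enumerate}
The \emph{width} is the size of a largest bag, and $\dagw(D)$ is the least width of a DAG decomposition. The problem \textsc{DAG-Width} asks whether $\dagw(D)\le k$, and its parameter is $k$.

\subsection{A Colosseum with One-Way Doors}

We use the terminology of~\cite{BB}, where the graph of all contaminated areas with at most $k$ guards is the \emph{colosseum} and its winning region is the \emph{pit}. If $C$ is contaminated, searchers have to stand on $N(C)$, and all others are free. In a \emph{fly-move}, a free searcher lands on some $v\in C$. In a \emph{reveal-move}, the fugitive names her position $u\in C$. The area then shrinks to the \emph{territory of $u$ in $C$}, which is the set of vertices reachable from $u$ in $D[C]$.

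We call a set a \emph{territory} if it is the territory, in itself, of one of its vertices. For $u\notin S$ we let $R(S,u)$ denote the territory of $u$ in $V\setminus S$. A subset $C'\subseteq C$ is \emph{closed in $C$} if no arc leads from $C'$ to $C\setminus C'$. This implies $N(C')\subseteq N(C)$. Territories in $C$ are closed in $C$, but unlike the components of an undirected graph they need not be disjoint.

The game serves only as intuition. Our proofs rest on the following definition, which reverses the two moves. So that we can count bags later, it refers to a family $\F$ of permitted placements. This is a nonempty family of vertex sets of size at most $k$ that is closed under taking subsets. Unless stated otherwise, $\F$ contains all sets of size at most $k$.

\begin{definition}[Positive Sets]
The \emph{positive} sets form the least family that contains $\emptyset$ and obeys these rules.
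\begin{description}
\item[Fly:] If $v\in C$, the set $C-v$ is positive, and $N(C)+v\in\F$, then $C$ is positive.
\item[Glue:] If $C_1$ and $C_2$ are positive and closed in $C=C_1\cup C_2$, and $N(C)\in\F$, then $C$ is positive.
\end{description}
\end{definition}

Let $\pit(D,k)$ be the family of positive sets. As in~\cite{BB}, it can be computed in time $|\pit(D,k)|^2n^{O(1)}$: start with $\emptyset$, and try to combine each new set with every vertex and with every set found before.

\subsection{Digging the Pit}

The first two parts of the next lemma are the directed version of the \emph{universal consistency} of~\cite{BB}.

\begin{lemma}\label{lem:consistent}
The following hold for every family $\F$.
\begin{enumerate}
\item[(a)] If $C$ is positive and $C'$ is closed in $C$, then $C'$ is positive.
\item[(b)] Let $S\in\F$. If $C_1,\dots,C_j$ are positive, are disjoint from $S$, and have all their guards in $S$, then their union is positive.
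\item[(c)] Every positive territory $R$ contains a vertex $v$ such that $R-v$ is positive and $N(R)+v\in\F$. In particular, $|N(R)|<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use induction on the derivation of $C$. If $C$ arises from $C-v$, then $C'-v$ is closed in $C-v$ and hence positive. This suffices if $v\notin C'$. Otherwise Fly applies, as $N(C')+v\subseteq N(C)+v$. If $C$ arises by gluing $C_1$ and $C_2$, then $C'\cap C_i$ is closed both in $C_i$ and in $C'$. These two sets are therefore positive, and we can glue them because $N(C')\subseteq N(C)$.

For (b), note that each partial union is disjoint from $S$ and has its guards in $S$. We can thus glue the sets one after another.

For (c), let $u$ reach all of $R$ in $D[R]$. A closed subset of $R$ that contains $u$ equals $R$. So a shortest derivation of $R$ does not end with Glue.
\end{proof}

\begin{lemma}\label{lem:decomposition}
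If $V$ is positive, then $\dagw(D)\le k$. Conversely, if $\F$ contains all bags of some DAG decomposition, then $V$ is positive with respect to $\F$.
\end{lemma}
\begin{proof}
Take a derivation of $V$ in which each set is derived once and no set is superfluous. Let these sets be the nodes of $T$, with arcs from each set to its premises. Put $X_C=N(C)+v$ if $C$ arises from $C-v$ by Fly, and $X_C=N(C)$ otherwise. Every arc $(C,C')$ satisfies
\[
C'\subseteq C\setminus X_C\qquad\text{and}\qquad N(C')\subseteq X_C\cap X_{C'}.
\]
Induction gives $X_{\succeq C}=C\cup N(C)$, and hence $X_{\succeq C'}\setminus X_C=C'$ for every arc. As $V$ is the only source, (D1) and (D3) follow. For (D2), let $C'$ be a proper descendant of $C$. Then $C'$ is disjoint from $X_C$, so $X_C\cap X_{\succeq C'}\subseteq N(C')\subseteq X_{C'}$.

For the converse, add to the decomposition a node with an empty bag and with arcs to all sources. We show, from the sinks upwards, that $C_d=X_{\succeq d}\setminus X_d$ is positive. For the new node this set is $V$. Consider an arc $(d,d')$ and put $C_{d,d'}=X_{\succeq d'}\setminus X_d$. By (D2), this set consists of $C_{d'}$ and some vertices of $X_{d'}$. By (D3), every $C$ with $C_{d'}\subseteq C\subseteq C_{d,d'}$ satisfies $N(C)\subseteq X_{d'}$. Repeated use of Fly thus leads from $C_{d'}$ to $C_{d,d'}$. Finally, $C_d$ is the union of the sets $C_{d,d'}$, and Lemma~\ref{lem:consistent}(b) applies with $S=X_d$.
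\end{proof}

\subsection{Quick Victories and Certain Defeats}

Our gadgets use \emph{pairs}. A pair consists of two vertices that have arcs to each other and otherwise have the same out-neighbours. Roughly speaking, two free searchers can clean a pair, while one cannot.

\begin{lemma}\label{lem:easy}
Let $D[Z]$ be acyclic.
\begin{enumerate}
\item[(a)] If $|N(Z)|<k$, then $Z$ is positive.
\item[(b)] If $C$ consists of $Z$ and two more vertices, $Z$ is closed in $C$, and $|N(C)|\le k-2$, then $C$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is a source of $D[Z]$, then $N(Z-v)\subseteq N(Z)$. So (a) follows by induction and Fly. For (b), write $C=Z+b+b'$. The set $Z$ is positive by (a). Since $N(Z+b)\subseteq N(C)+b'$, we can apply Fly twice.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $C$ contain a pair $H$. Suppose that $D-H$ has $k-1$ vertex-disjoint directed paths that start at out-neighbours of $H$ and end outside $C$, where a path may be a single vertex. Then $C$ is not positive, for any family $\F$.
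\end{lemma}
\begin{proof}
Otherwise, choose an inclusion-minimal positive set $R$ with $H\subseteq R\subseteq C$. By Lemma~\ref{lem:consistent}(a) it is a territory. Lemma~\ref{lem:consistent}(c) gives a vertex $v\in R$ for which $R-v$ is positive, and minimality forces $v\in H$. The territory $R'$ of the other vertex of $H$ in $R-v$ is positive. Its guards include $v$ and, on each of the paths, the first vertex outside $R'$. These are $k$ guards, which contradicts Lemma~\ref{lem:consistent}(c).
\end{proof}

\section{Computing with the Pit}

We now encode a two-player game in the positive sets of a digraph. The game may be long and its moves may come from large sets, but only the last $r$ moves have to be remembered.

\begin{definition}[Window Game]
A \emph{window game} of width $r\ge1$ consists of disjoint nonempty sets $Y_1,\dots,Y_m$ of \emph{values}, a partition of each $Y_t$ into nonempty \emph{blocks}, and a list of \emph{conflicts}. A conflict of round $t$ is a set that consists of one value of $Y_t$ and at most one value of each $Y_s$ with $\max(0,t-r)<s<t$.

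In round $t=1,\dots,m$, Adversary names a block of $Y_t$, and Prover selects a value $x_t$ from it. Prover wins the play if no conflict is a subset of $\{x_1,\dots,x_m\}$.
\end{definition}

A round with a single block is a choice of Prover, and a round whose blocks are singletons is a choice of Adversary.

\begin{example}\label{ex:independent}
Take a graph whose vertex set is partitioned into nonempty classes $Y_1,\dots,Y_r$. Let $m=r$, make each class one block, and let the conflicts be the edges between different classes. Prover has a winning strategy if, and only if, some independent set meets every class. This is the $\mathrm{W}[1]$-hard problem \textsc{Multicoloured Independent Set}~\cite{Cygan}.
\end{example}

\begin{theorem}\label{thm:simulation}
Given a window game of width $r$ and a number $k\ge3r+3$ in unary, one can construct in logarithmic space a digraph $D$ such that $\dagw(D)\le k$ if, and only if, Prover has a winning strategy.
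\end{theorem}

The idea is to keep $k-1$ searchers busy as guards. The last one must then land where it frees another searcher, whatever the fugitive does. Three kinds of gadgets control these landings.
\begin{description}
\item[bases:] The fugitive names a block by entering its base. The block is a directed path, and the searchers have to cut this path. The position of the cut is $x_t$.
\item[exits:] The fugitive runs past the cut and forces the searchers onto two exit vertices behind it. The three searchers of round $t-r$ become free in the process.
\item[tests:] The fugitive may enter the test of a conflict. She keeps $k-1$ searchers busy there exactly if all values of the conflict have been selected.
\end{description}

\begin{proof}
We begin with the vertices. Take a set $A$ of $k-1-3r\ge2$ \emph{anchors}. For $1-r\le t\le0$, introduce a dummy set $Y_t=\{x_t\}$. For $1-r\le t\le m$, the \emph{layer} $L_t$ consists of $Y_t$ and two \emph{exits} $e_t,f_t$. For $0\le t\le m$ put
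\[
W_t=L_{t-r+1}\cup\dots\cup L_t,\qquad\text{and let}\qquad S_0=A\cup W_0.
\]
Finally, add a pair $B_P$ for every block $P$, called its \emph{base}, and a pair $H_K$ for every conflict $K$, called its \emph{test}. For $t\ge1$, the \emph{vertices of round $t$} are those of $L_t$, of the bases of the blocks of $Y_t$, and of the tests of the conflicts of round $t$.

Every vertex of $S_0$ has arcs to all other vertices. Besides these arcs and those inside the pairs, we add the following for $t=1,\dots,m$, omitting loops.
\begin{enumerate}
\item Each block of $Y_t$ is made into a directed path, in any order. Its last vertex has arcs to $e_t$ and $f_t$.
\item For each block $P$ of $Y_t$, both vertices of $B_P$ have arcs to the first vertex of $P$ and to all of $W_{t-1}$.
\item Both $e_t$ and $f_t$ have arcs to all of $A\cup W_t\cup\{f_{t-r}\}$. In addition, $e_t$ has an arc to $e_{t-r}$, and $f_t$ has arcs to all vertices in tests of round $t$ and in bases of round $t+1$.
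\item For each conflict $K$ of round $t$, both vertices of $H_K$ have arcs to all of $A$ and into each layer $L_s$ with $t-r<s\le t$. If $K\cap Y_s=\emptyset$, these arcs go to all of $L_s$. If $K\cap Y_s=\{p\}$, they go to $f_s$, to $p$, and to the out-neighbours of $p$.
\end{enumerate}
All of this can be written down in logarithmic space.

Given selected values $x_1,\dots,x_t$ with $0\le t\le m$, define
\begin{align*}
S_t&=A\cup\{\,x_s,e_s,f_s\mid t-r<s\le t\,\},\qquad Z_t=W_t\setminus S_t,\\
C_t&=Z_t\cup\{\text{vertices in tests of round }t\}\cup\{\text{vertices of rounds after }t\}.
\end{align*}
The set $Z_t$ consists of unselected values and induces a disjoint union of directed paths. Moreover, $C_0=V\setminus S_0$. For $t\ge1$ we need two intermediate stages:
\begin{align*}
C_t'&=C_t+f_t, & S_t'&=S_t-f_t+f_{t-r},\\
C_t''&=C_t'+e_t, & S_t''&=S_t'-e_t+e_{t-r}=S_{t-1}-x_{t-r}+x_t.
\end{align*}
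Each of $S_t,S_t',S_t''$ has exactly $k-1$ elements and is disjoint from the corresponding set $C_t,C_t',C_t''$.

\begin{claim}\label{claim:guards}
We have $N(C_t)\subseteq S_t$. For $t\ge1$ we also have $N(C_t')\subseteq S_t'$ and $N(C_t'')\subseteq S_t''$. Furthermore, $f_t$ has arcs to all of $S_t'$, and $e_t$ has arcs to all of $S_t''$.
\end{claim}
\begin{proof}
Arcs from $Z_t$ end in $W_t$, and arcs leaving a test of round $t$ end in $A\cup W_t$. An arc from a vertex of a round after $t$ ends in $A$, in $W_t$, or in a vertex of a round after $t$. Since $A\cup W_t=S_t\cup Z_t$, this proves $N(C_t)\subseteq S_t$. The other statements follow from this inclusion and item~3.
\end{proof}

\paragraph{From a Winning Strategy to Positive Sets:}
Fix a winning strategy of Prover. We generate the pit backwards along its plays.

\begin{claim}\label{claim:complete}
If $x_1,\dots,x_t$ is an initial part of a play that follows the strategy, then $C_t$ is positive.
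\end{claim}
\begin{proof}
We use downward induction on $t$. By Lemma~\ref{lem:consistent}(b), it is enough to cover $C_t$ by positive subsets whose guards lie in $S_t$. One such subset is $Z_t$, by Lemma~\ref{lem:easy}(a).

Next, let $K$ be a conflict of round $t$, and let $R$ be the territory of a vertex of $H_K$ in $C_t$. Then $H_K\subseteq R\subseteq H_K\cup Z_t$ and $N(R)\subseteq S_t$. As the strategy is winning, there is an $s$ with $K\cap Y_s=\{p\}$ and $p\ne x_s$. There are two cases.
\begin{itemize}
\item If $x_s$ comes after $p$ in the same block, then $R\cap Y_s$ is the subpath that starts at $p$ and ends just before $x_s$. Hence $e_s\notin N(R)$.
\item Otherwise, $R\cap Y_s$ consists of $p$ and the later vertices of its block. Hence $x_s\notin N(R)$.
\end{itemize}
In both cases $|N(R)|\le k-2$, and $R$ is positive by Lemma~\ref{lem:easy}(b). For $t=m$ we have now covered $C_t$.

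Let $t<m$. Take a block $P$ of $Y_{t+1}$, and let $x_{t+1}$ be Prover's answer to it. The resulting set $C_{t+1}$ is positive by induction. By Claim~\ref{claim:guards} and two uses of Fly, so are $C_{t+1}'$ and $C_{t+1}''$. Let $U$ consist of $B_P$, of $Z_t$, and of the vertices of $P$ before $x_{t+1}$. No arc leads from $U$ to an anchor, so
\[
N(U)\subseteq(S_t\setminus A)+x_{t+1}.
\]
As $|A|\ge2$, there are at most $k-2$ guards, and $U$ is positive by Lemma~\ref{lem:easy}(b).

Both $U$ and $C_{t+1}''$ are disjoint from the $k$-element set $S_t+x_{t+1}$ and have their guards in it. Their union is therefore positive. It contains the out-neighbours of $x_{t+1}$, so the set
\[
C^P=(U\cup C_{t+1}'')+x_{t+1}
\]
has its guards in $S_t$ and is positive by Fly. It is a subset of $C_t$ that contains all vertices of rounds after $t$, except for the bases of the other blocks of $Y_{t+1}$. Taking $C^P$ for all blocks $P$ completes the cover.
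\end{proof}

In particular, $V\setminus S_0$ is positive. We add the $k-1$ vertices of $S_0$ by Fly and obtain $\dagw(D)\le k$ from Lemma~\ref{lem:decomposition}.

\paragraph{From a Decomposition to a Winning Strategy:}
Fix a DAG decomposition of width at most $k$, and let $\F$ consist of the subsets of its bags. In the rest of the proof, positivity refers to this family. By Lemma~\ref{lem:decomposition}, $V$ is positive. We use parts (a) and (c) of Lemma~\ref{lem:consistent} in the following form.
\begin{quote}
$(\ast)$ If $R=R(S,u)$ is positive, then there is a $v\in R$ with $N(R)+v\in\F$ such that, for every $u'\in R-v$, the set $R(S+v,u')$ is positive and has fewer than $k$ guards.
\end{quote}
Indeed, $R(S+v,u')$ is the territory of $u'$ in $R-v$.

\begin{claim}\label{claim:opening}
The set $V\setminus S_0$ is positive.
\end{claim}
\begin{proof}
Starting with $X=\emptyset$, we maintain a set $X\in\F$ for which $V\setminus X$ is positive. While $S_0\not\subseteq X$, some vertex of $V\setminus X$ has arcs to all other vertices. So $V\setminus X$ is a territory with guard set $X$, and Lemma~\ref{lem:consistent}(c) lets us add a vertex to $X$. Eventually $S_0\subseteq X$. Since $|X|\le k$, either $X=S_0$, or $X=S_0+v$ for one further vertex $v$. In the second case $N(V\setminus S_0)+v\subseteq X$, and Fly applies.
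\end{proof}

\begin{claim}\label{claim:sound}
Prover can play so that the following hold after each round $t\ge0$.
\begin{enumerate}
\item[(i)] $R(S_t,u)$ is positive for every vertex $u$ in a test of round $t$ or a base of round $t+1$.
\item[(ii)] If $t\ge1$, then $S_t+f_{t-r}$ is a bag of the decomposition.
\end{enumerate}
\end{claim}
\begin{proof}
For $t=0$, use Claim~\ref{claim:opening} and Lemma~\ref{lem:consistent}(a). Now let Adversary name the block $P$ in round $t\ge1$. The two vertices of $B_P$ have the same territory $R$ in $V\setminus S_{t-1}$, and it is positive by induction. Let $v\in R$ be given by $(\ast)$.

Suppose that $v\notin P$, and pick $b\in B_P$ with $b\ne v$. We count the guards of $R(S_{t-1}+v,b)$. They include $S_{t-1}\setminus A$, by item~2. They include $A$, because $b$ can follow $P$ to an exit of round $t$ other than $v$. They also include $v$, because $b$ reaches $v$ in $D-S_{t-1}$. These are $k$ guards, contrary to $(\ast)$. Thus $v\in P$, and Prover selects $x_t=v$.

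Since $e_t\in R-v$, the set $R(S_{t-1}+x_t,e_t)$ is positive. We have $S_{t-1}+x_t=S_t''+x_{t-r}$. By Claim~\ref{claim:guards}, $R(S_t'',e_t)$ lies in $C_t''$, which avoids $L_{t-r}$. Deleting $x_{t-r}$ therefore does not affect this territory, and
\[
R(S_t'',e_t)=R(S_{t-1}+x_t,e_t)
\]
is positive. Apply $(\ast)$ to $R(S_t'',e_t)$. The vertex it provides must be $e_t$. Any other vertex would be a guard of the new territory of $e_t$, in addition to the $k-1$ out-neighbours of $e_t$ in $S_t''$.

As $e_t$ has an arc to $f_t$, the set $R(S_t''+e_t,f_t)$ is positive. It equals $R(S_t',f_t)$, because $S_t''+e_t=S_t'+e_{t-r}$ and $R(S_t',f_t)\subseteq C_t'$ avoids $L_{t-r}$. Apply $(\ast)$ to $R(S_t',f_t)$. Since $f_t$ has arcs to all of $S_t'$, the same argument shows that the vertex provided is $f_t$.

It follows that $S_t'+f_t=S_t+f_{t-r}$ belongs to $\F$. This set has $k$ elements, so it is a bag, which proves (ii). Every vertex $u$ as in (i) is an out-neighbour of $f_t$, so $R(S_t+f_{t-r},u)$ is positive. This set equals $R(S_t,u)$, as the latter lies in $C_t$ and avoids $L_{t-r}$. This proves (i).
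\end{proof}

It remains to see that this strategy wins. Suppose that all values of a conflict $K$ of round $t$ have been selected. Then every vertex of $S_t$ is an out-neighbour of $H_K$, except possibly the exits $e_s$ with $K\cap Y_s=\{x_s\}$. For each such $s$, take the path that starts directly after $x_s$, follows the rest of its block, and ends in $e_s$. If $x_s$ is last in its block, this path is just $e_s$. It starts at an out-neighbour of $H_K$ by item~4. Regard all other vertices of $S_t$ as one-vertex paths.

These are $k-1$ disjoint paths that end in $S_t$. By Lemma~\ref{lem:fan}, $R(S_t,u)$ is not positive for $u\in H_K$. This contradicts Claim~\ref{claim:sound}(i), and Theorem~\ref{thm:simulation} is proved.
\end{proof}

\section{Alternating Computations and DAG-Width}

Following the notation of~\cite{EST}, let $\Alt$ be the class of parameterized problems decided by an alternating Turing machine in time $f(\kappa)n^{O(1)}$ and, simultaneously, space $f(\kappa)\log n$. Here $\kappa$ is the parameter, $n$ is the input length, and $f$ is computable. The nondeterministic version of this class is XNLP~\cite{BGNS}.

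The class also contains first-order model checking parameterized by the formula, since a machine can evaluate the formula while storing one element per variable. That problem is complete for $\mathrm{AW}[*]$, which contains every $\mathrm{W}[t]$~\cite{FG}. Hardness for $\Alt$ thus implies hardness for all these classes.

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item[(i)] \textsc{DAG-Width} is complete for $\Alt$ under fpt-reductions.
\item[(ii)] For every computable $g\colon\mathbb N\to\mathbb N$ with $g(k)\in o(k)$, it is hard for $\Alt$ to distinguish $\dagw(D)\le k$ from $\dagw(D)>k+g(k)$.
\item[(iii)] For every fixed $k\ge9$, deciding $\dagw(D)\le k$ is P-complete under logspace reductions.
\end{enumerate}
\end{theorem}

Note that $\mathrm{W}[1]$-hardness already follows from Example~\ref{ex:independent} and Theorem~\ref{thm:simulation} with $k=3r+3$. The digraphs obtained in this way are very restricted. Deleting $S_0$ and all exits, which are $5r+2$ vertices in total, leaves strong components of size at most two.

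\begin{proof}
The first two claims prove (i), and the other two prove (ii) and (iii).

\begin{claim}
\textsc{DAG-Width} belongs to $\Alt$.
\end{claim}
\begin{proof}
By Lemmas~\ref{lem:consistent} and~\ref{lem:decomposition}, we have $\dagw(D)\le k$ exactly if all territories $R(\emptyset,u)$ are positive. By Lemma~\ref{lem:consistent} and Fly, a territory $R$ is positive exactly if $|N(R)|<k$ and there is a $v\in R$ such that $R(N(R)+v,u')$ is positive for all $u'\in R-v$.

An alternating machine evaluates this recursion. It stores $R=R(S,u)$ as $(S,u)$ in $O(k\log n)$ bits, guesses $N(R)$ and $v$, and chooses $u'$ universally. It verifies the guesses in side branches, and it may dismiss $u'$ by verifying $u'\notin R-v$. These checks are questions of reachability and non-reachability in $D-S$. With alternation they take polynomial time and $O(\log n)$ further bits. The territory shrinks in every step, so the recursion has depth at most $n$.
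\end{proof}

\begin{claim}
\textsc{DAG-Width} is hard for $\Alt$.
\end{claim}
\begin{proof}
Consider a machine with one work tape that, on a given input, halts within $\tau=f(\kappa)n^{O(1)}$ steps and uses $q\lceil\log n\rceil$ cells, where $q=f(\kappa)$. We may assume that every configuration has two successors, numbered $0$ and $1$, and that both successors of a halting configuration are that configuration itself.

Split a configuration into $q+1$ pieces. The \emph{control} holds the state and both head positions, and $q$ \emph{segments} hold $\lceil\log n\rceil$ cells each. Every piece ranges over a set of size at most $qn^{O(1)}$.

The window game has $\tau+1$ phases of $q+3$ rounds each. In a phase, Prover first selects the $q+1$ pieces of a configuration. Then she selects a bit, and Adversary selects a bit. The \emph{designated successor} is given by her bit if the state is existential, and by his bit otherwise.

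Each piece of the designated successor is determined by at most five values of the phase: the control, the segment under the head, the old version of the piece, and the two bits. For every combination of these values and every wrong value of the piece in the next phase, we list a conflict. Conflicts of size one forbid wrong pieces of the initial configuration in the first phase, and non-accepting controls in the last phase.

Conflicts have at most six elements and lie within two consecutive phases. The game therefore has width $r=2(q+3)$ and can be built in time $(\tau qn)^{O(1)}$. Its conflict-free plays describe exactly the accepting computation paths, with existential choices made by Prover and universal choices by Adversary. So Prover has a winning strategy exactly if the machine accepts. Apply Theorem~\ref{thm:simulation} with $k=3r+3$.
\end{proof}

For (ii) we use the standard lexicographic product with a clique, compare~\cite{BDHKO}. Let $D^c$ arise from $D$ by replacing each vertex with $c$ copies that are pairwise joined in both directions. Each arc $(u,w)$ is replaced with all arcs from copies of $u$ to copies of $w$.

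\begin{claim}
If $\dagw(D)\le k$, then $\dagw(D^c)\le ck$. Otherwise $\dagw(D^c)\ge c(k+1)$.
\end{claim}
\begin{proof}
For the first statement, replace each vertex in each bag with its copies. For the second, suppose that $V(D^c)$ is positive for $c(k+1)-1$ searchers. Let $\pi(C)$ be the set of vertices of $D$ with a copy in $C$. All copies of vertices in $N(\pi(C))$ lie in $N(C)$. We show by induction on derivations that $\pi$ maps positive sets to sets that are positive in $D$ for $k$ searchers. This gives $\dagw(D)\le k$.

A Glue step remains valid, since $\pi$ preserves unions and closedness, and $c|N(\pi(C))|\le|N(C)|<c(k+1)$. Consider a Fly step from $C-v$ to $C$. If $\pi(C-v)=\pi(C)$, there is nothing to show. Otherwise the other $c-1$ copies of the same vertex lie in $N(C)$. Then
\[
c\,\bigl(|N(\pi(C))|+1\bigr)\le|N(C)|+1<c(k+1),
\]
so Fly applies to $\pi(C)$.
\end{proof}

Given $(D,k)$ with $k\ge1$, search for a $c$ with $g(ck)<c$. It exists because $g(k)\in o(k)$, and it depends only on $k$. The map $(D,k)\mapsto(D^c,ck)$ proves (ii).

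\begin{claim}
Deciding the winner of a window game of width $2$ is P-hard.
\end{claim}
\begin{proof}
We reduce from the P-complete problem of evaluating a monotone circuit of fan-in two~\cite{Gold}. Let $m$ be the number of gates, including the constants. Each $Y_t$ is a copy of the following set of triples $(a,i,b)$, where $a$ and $b$ are gates and $i\in\{0,1\}$. If $a$ is an AND gate, then $b$ is its input number $i$. If $a$ is an OR gate, then $b$ is either of its inputs. If $a$ is a constant, then $b=a$. There are two blocks, one for each $i$.

Conflicts forbid a first triple whose $a$ is not the output, and any triple whose $b$ is a false constant. They also forbid consecutive triples $(a,i,b)$ and $(a',i',b')$ with $a'\ne b$. If the output is true, Prover wins by staying on true gates. If it is false, Adversary can keep a conflict-free play on false gates, and such a play meets a false constant within $m$ rounds.
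\end{proof}

Theorem~\ref{thm:simulation} with $r=2$ now gives P-hardness for each fixed $k\ge9$. Membership in P follows from the known $n^{O(k)}$ algorithm~\cite{BDHKO}. This proves (iii).
\end{proof}

\section{Lower Bounds for the Size of Decompositions}

Claim~\ref{claim:sound} shows that a decomposition has to spell out the contents of the window in its bags. We obtain a large decomposition by leaving all choices to Adversary.

\begin{theorem}\label{thm:size}
For every $k\ge6$ there are digraphs with arbitrarily large vertex number $n$ and DAG-width exactly $k$ such that every DAG decomposition of width $k$ has at least $(n/k)^{\lfloor k/3\rfloor-1}$ distinct bags.
\end{theorem}
\begin{proof}
Let $r=\lfloor k/3\rfloor-1$ and $\ell\ge k$. Consider the window game of width $r$ with $r$ rounds, $\ell$ singleton blocks per round, and no conflicts. Prover wins, so the digraph of Theorem~\ref{thm:simulation} has DAG-width at most $k$. It has $n=k-1+r(3\ell+2)\le k\ell$ vertices.

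Fix a decomposition of width at most $k$. Adversary can enforce each of the $\ell^r$ sequences $(x_1,\dots,x_r)$. By Claim~\ref{claim:sound}(ii), the corresponding set $S_r+f_0$ is a bag. These sets have $k$ elements and are pairwise different. Hence the DAG-width is exactly $k$, and there are at least $\ell^r\ge(n/k)^r$ bags.
\end{proof}

In particular, no algorithm can list the bags of an optimal DAG decomposition in time $f(k)n^{o(k)}$, for any function $f$. This needs no complexity assumption.

\section{Conclusion and Outlook}

The two operations that generate the positive instances for treewidth also generate those for DAG-width. On digraphs they can simulate any alternating computation with fixed-parameter time and space $f(k)\log n$. This determines the parameterized complexity of DAG-width and shows that optimal decompositions need an exponent linear in $k$.

Our gadgets depend on there being a single free searcher, so they do not exclude a constant-factor approximation in fixed-parameter time. We leave this question open, together with the exact exponent in Theorem~\ref{thm:size} and the least $k$ for which recognition is P-complete.

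\end{document}
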